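\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Optimal parametrization of non-analytic wormhole spacetimes and the accuracy of their ringdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bronnikov--Konoplya--Pappas (BKP) continued fraction has been reported to fail for wormholes whose metric is non-analytic at the throat, and not to apply directly to a wormhole in a galactic halo. We remove both obstacles without changing the form of the parametrized metric. For the braneworld wormhole with parameter $0<p\le1$, we determine the smallest relative error attainable with $n$ near-field coefficients, up to absolute constant factors, for all $n$ and $p$. It is of order $e^{-\pi\sqrt{n/2}}$ in the worst case, which is the black hole limit, and it is reached by an explicit fraction with positive coefficients. We prove that this error controls the low-lying electromagnetic quasinormal frequencies uniformly in $p$, and the scattered waveform over all time, including every echo. By contrast, the far-field truncation used so far misplaces the first echo by $16M\ln2$ as $p\to0$. For the galactic Damour--Solodukhin wormhole we obtain truncations of order $2N+2$ whose redshift function has relative error below $3(M/a)^{N+2}$ at every radius. Finally, we prove convergence for a general class of non-analytic wormholes, with a parameter count that is optimal for the class up to a constant factor.
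\end{abstract}
\maketitle

\section{Introduction}

Observations of ringdown and of shadows now probe the strong gravitational field of compact objects, and make it possible to ask whether these objects have horizons. Wormholes (WHs) are a standard alternative to black holes. They can reproduce the prompt black hole signal, while radiation trapped between their two light rings produces echoes and long-lived quasinormal modes (QNMs)~\cite{DS,CP,Bueno}.

Since there are many models, one would like to test a single parametrized metric against the data. Rezzolla and Zhidenko~\cite{RZ} introduced such a metric for black holes, based on continued fractions in a compact coordinate. It was extended to objects without horizons in~\cite{KR}, and to WHs by Bronnikov, Konoplya and Pappas (BKP)~\cite{BKP}. In these works the near-field coefficients are fixed by a Taylor expansion at the inner boundary, and the accuracy is checked numerically on examples.

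Biswas and Chakrabarti~\cite{BC} recently found two limitations of this procedure. The redshift function of the braneworld WH~\cite{Kar} has a square-root singularity at the throat. They concluded that the scheme cannot cover the whole spacetime, and kept only its far-field part. For the Damour--Solodukhin (DS) WH in a Hernquist halo~\cite{Gal}, direct matching gave an unphysical metric, and they resorted to an approximation that drops the halo from the far-field parameters of $g_{tt}$.

In this work, we show that the BKP metric describes both spacetimes to any accuracy once its coefficients are chosen differently. Our main result is the optimal error for the braneworld WH, Eq.~\eqref{main}, together with bounds that carry this error over to the waveform and the QNMs, Eqs.~\eqref{wave} and~\eqref{qnm}. We then treat the galactic WH, Eq.~\eqref{galerr}, and general non-analytic WHs, Eq.~\eqref{general}. All results are derived analytically.

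Several of our tools are classical. The interpolant and the integral inequality of Sec.~\ref{s3} are due to Newman~\cite{Newman}. Sharp rates for unweighted rational approximation of $\sqrt x$ were found by Vyacheslavov and Stahl~\cite{Vya,Stahl}, and the role of tapered node densities is explained in~\cite{TNW}. The WH problem carries a weight that concentrates at the throat as $p\to0$. This changes the exponent and requires estimates uniform in $p$. The stability of waveforms and of long-lived modes under small bumps in the potential was studied in~\cite{Berti,Rosato}. Here the perturbation is a truncation of the metric, which also changes the length of the cavity. The lowest of our galactic approximants was found for black holes by Konoplya and Zhidenko~\cite{KZ}.

Sec.~\ref{s2} describes the parametrization, Sec.~\ref{s3} treats the braneworld WH, and Sec.~\ref{s4} its electromagnetic perturbations. The galactic WH and its shadow are considered in Sec.~\ref{s5}, and general WHs in Sec.~\ref{s6}. Sec.~\ref{s7} contains a discussion, and three appendices complete the proofs. We use the signature $(-,+,+,+)$ and geometric units, and write $t_+=\max(t,0)$.

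\section{Parametrization of a static wormhole and its relative error}\label{s2}

Consider a WH with throat radius $r_0$,
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{h}+r^2d\Omega_2^2,\qquad x=1-\frac{r_0}{r}\in[0,1].
\end{equation}
The BKP metric replaces $f$ and $h$ by
\begin{align}
A&=f_0+x\left[1-f_0-(\epsilon+f_0)(1-x)+(a_0-\epsilon-f_0)(1-x)^2\right]+x(1-x)^3\tilde A,\label{A}\\
B&=x\left[1-b_0(1-x)+(1-x)^2\tilde B\right],\qquad
\tilde A=\frac{a_1}{1+\dfrac{a_2x}{1+\dfrac{a_3x}{1+\cdots}}},
\end{align}
and $\tilde B$ is the same fraction with coefficients $b_i$. A truncation has \emph{order} $n$ if $a_{n+1}=b_{n+1}=0$. Its \emph{relative error} is
\begin{equation}
\delta=\sup_{0<x<1}\max\left\{|A/f-1|,\ |B/h-1|\right\}.
\end{equation}
The absolute error is not an adequate measure, because light travel times involve $1/\sqrt{fh}$ and $f$ is very small near the throat of a black hole mimicker.

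We need three algebraic facts.

(i) At order $n\geq1$ the numerator and denominator of $\tilde A$ have degrees at most $\lfloor(n-1)/2\rfloor$ and $\lfloor n/2\rfloor$. Hence, for every $n\ge0$, $A=P/Q$ with $2\deg P\le n+7$ and $2\deg Q\le n$.

(ii) Conversely, let $A$ be a real rational function of degree at most $m$, without poles on $[0,1]$ and with $A(1)=1$. The cubic in Eq.~\eqref{A} is fixed by $A(0)$ and by the expansion of $A$ to second order at $x=1$. The remainder $\tilde A$ then has degrees at most $m-1$ and $m$. Euclid's algorithm converts it into a fraction of order $2m$, unless one of finitely many divisors vanishes. That exception is removed by an arbitrarily small change of the coefficients of $\tilde A$. The same holds for $B/x$.

(iii) If $\tilde A=\sum_{j=1}^m\gamma_j/(x+t_j)$ with $\gamma_j>0$ and distinct $t_j>0$, there is no exception and $a_1,\dots,a_{2m}>0$. This is Stieltjes' theorem~\cite{Wall}.

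None of these facts requires $f$ to have a Taylor series at the throat.

\section{Parametrizing the isolated braneworld wormhole}\label{s3}

The braneworld WH has $r_0=2M$ and
\begin{equation}
f=\frac{(p+y)^2}{(1+p)^2},\qquad h=x,\qquad y=\sqrt x .
\end{equation}
We take $0<p\le1$; Schwarzschild is the limit $p\to0$. The function $h$ is represented exactly. Any $A$ can be written in terms of a substitute $q(x)$ for $\sqrt x$:
\begin{equation}\label{err}
A=\frac{p^2+x+2p\,q(x)}{(1+p)^2},\qquad
\frac Af-1=\frac w2\left(\frac qy-1\right),\qquad w=\frac{4py}{(p+y)^2}.
\end{equation}
With $u=\ln y$ and $\Lambda=\ln(1/p)$, the weight satisfies
\begin{equation}\label{w}
e^{-|u+\Lambda|}\le w\le4e^{-|u+\Lambda|}.
\end{equation}

The far-field truncation of~\cite{BC}, which we call $A_0$, corresponds to
\begin{equation}
q_0=x\left[1+\tfrac12(1-x)+\tfrac38(1-x)^2\right].
\end{equation}
The bracket is a partial sum of the positive series of $x^{-1/2}$ in $1-x$. Thus $0\le q_0\le y$ and $f/2\le A_0\le f$. At $y=p$ one has $A_0/f\to1/2$ as $p\to0$. The absolute error of $A_0$ vanishes in the black hole limit, but its relative error tends to $50\%$.

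\subsection{A convergent continued fraction}

Choose an even number $n=2m$ of nodes $y_j\in(0,1]$, repetitions being allowed, and use Newman's interpolant
\begin{equation}\label{newman}
q=y\,\frac{1-Z}{1+Z},\qquad Z(y)=\prod_{j=1}^n\frac{y_j-y}{y_j+y},\qquad\text{so that}\qquad \frac Af-1=-\frac{wZ}{1+Z}.
\end{equation}
This $q$ is even in $y$. It is a rational function of $x$ of degree $m$, and $q(0)=0$.

On the negative axis, $q(-\tau^2)=-\tau\tan\phi(\tau)$ with $\phi=\sum_j\arctan(\tau/y_j)$. Since $\phi$ increases from $0$ to $m\pi$, all $m$ poles are found from $\phi(\tau_i)=(i-\frac12)\pi$. Evaluating the residues gives
\begin{equation}
q=\sum_{i=1}^m\frac{2}{\phi'(\tau_i)}\frac{x}{x+\tau_i^2},\qquad
\tilde A=\frac{4p}{(1+p)^2}\sum_{i=1}^m\frac{1}{\phi'(\tau_i)(1+\tau_i^2)^3(x+\tau_i^2)} .
\end{equation}
The second formula follows by expanding $1/(x+\tau_i^2)$ in powers of $1-x$, with its exact third-order remainder. By (iii), $A$ is a BKP truncation of order $n$ with $a_1,\dots,a_n>0$. If at least three nodes equal $1$, then $f_0$, $\epsilon$ and $a_0$ take their exact values.

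It remains to place the nodes. Given $\mu\ge1$, define
\begin{equation}
g(u)=(\mu-|u+\Lambda|)_+,\qquad \rho=\frac{2g}{\pi^2},\qquad
\mathcal N_p(\mu)=\int_{-\infty}^0\rho\,du=\frac{2\mu^2-(\mu-\Lambda)_+^2}{\pi^2}.
\end{equation}
Take the nodes $e^{u_0},\dots,e^{u_J}$, where
\begin{equation}\label{nodes}
u_0=\min(0,\mu-\Lambda),\qquad u_{j+1}=u_j-\frac1{1+\rho(u_j)},
\end{equation}
and $J$ is the first odd index with $u_J\le-\Lambda-\mu$. Add $\nu$ nodes at $y=1$, where $\nu$ is the least even integer with $\nu\ge\mu+2$.

In Appendix~\ref{a1} we prove that $n\le\mathcal N_p(\mu)+4\mu+8$, and that $Z\ge-1/4$ and $|Z|\le e^{2-g(u)}$ for $0<y\le1$. Eqs.~\eqref{w} and~\eqref{newman} then give $\delta\le\frac{16}3e^{2-\mu}$. We conclude that \emph{for every $\mu\ge1$ and $0<p\le1$ there is an explicit truncation, with positive near-field coefficients and exact far-field parameters, such that}
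\begin{equation}\label{upper}
\delta\le40\,e^{-\mu},\qquad n\le\mathcal N_p(\mu)+4\mu+8 .
\end{equation}

The same bound on $|A/f-1|$ holds for all complex $r$ with $|r|\ge2r_0$, as will be needed for the QNMs. In that region $\mathrm{Re}\,y\ge1/\sqrt2$. Hence $|w|\le2$, every factor of $Z$ has modulus at most $1$, and
\[
\left|\frac{1-y}{1+y}\right|=\frac{|1-x|}{|1+y|^2}<e^{-1}.
\]
Therefore $|Z|\le e^{-\mu-2}$ and $|A/f-1|\le e^{-\mu}$.

\subsection{Optimality}

We now show that no other choice of the parameters does substantially better. Let
\begin{equation}\label{k}
k(v)=\ln\coth\frac{|v|}2=2\sum_{j\ \mathrm{odd}}\frac{e^{-j|v|}}j,\qquad
\int_{\mathbb R}k\,dv=\frac{\pi^2}2,\qquad\int_{\mathbb R}|v|k\,dv=\frac72\zeta(3).
\end{equation}
For $y>0$ and complex $\eta\neq0$ we have $\ln|(y-\eta)/(y+\eta)|\le k(\ln y-\ln|\eta|)$. Summing over the roots of a nonzero polynomial $\Pi$ gives Newman's inequality,
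\begin{equation}\label{NI}
\int_I\ln\left|\frac{\Pi(y)}{\Pi(-y)}\right|\frac{dy}y\le\frac{\pi^2}2\deg\Pi ,
\end{equation}
for any interval $I\subset(0,\infty)$.

Take any truncation of order $n$ with $\delta\le\frac12e^{-\mu}$, where $\mu>0$. By (i), its $q$ has the form $P_1/Q$ with $2\deg P_1\le n+7$. The polynomial $\Pi(y)=P_1(y^2)+yQ(y^2)$ has degree at most $n+7$, and
\[
\frac{\Pi(-y)}{\Pi(y)}=\frac{q-y}{q+y}.
\]
Where $g>0$ and $y\le1$, Eqs.~\eqref{err} and~\eqref{w} give $|q-y|\le ye^{-g}$, and hence $|q+y|\ge y$. The integrand in Eq.~\eqref{NI} is therefore at least $g$ on this interval. It follows that
\begin{equation}\label{lower}
\delta\le\tfrac12e^{-\mu}\quad\Longrightarrow\quad n\ge\mathcal N_p(\mu)-7 .
\end{equation}

Let $E_n(p)$ be the infimum of $\delta$ over all truncations of order at most $n$, and define $\mu_n$ by $\mathcal N_p(\mu_n)=n$. Note that $\mathcal N_p'(\mu)\ge2\mu/\pi^2$. Then Eq.~\eqref{lower} excludes $\delta\le\frac12e^{-\mu_n-9}$, while Eq.~\eqref{upper} with $\mu=\mu_n-2\pi^2$ uses at most $n$ coefficients. If this $\mu$ is less than $1$, we use $A_0$ instead. We arrive at our main result: \emph{there are absolute constants $c,C>0$ such that, for all $n\ge0$ and $0<p\le1$,}
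\begin{equation}\label{main}
c\,e^{-\mu_n}\le E_n(p)\le C\,e^{-\mu_n},\qquad
\mu_n=\begin{cases}\pi\sqrt{n/2},&\pi^2n\le2\Lambda^2,\\[2pt] \sqrt{\pi^2n+2\Lambda^2}-\Lambda,&\pi^2n\ge2\Lambda^2.\end{cases}
\end{equation}

Since $\mu_n\ge\pi\sqrt{n/2}$, the scheme converges uniformly in the black hole limit. For fixed $p$ the error eventually behaves as $p^{-1}e^{-\pi\sqrt n}$, which has the classical exponent of~\cite{Vya,Stahl}. The effect of the square root is thus to make the convergence root-exponential.

\section{Electromagnetic perturbation}\label{s4}

Both parities of the Maxwell field obey
\begin{equation}\label{master}
\frac{d^2\Psi}{dr_*^2}+(\omega^2-V)\Psi=0,\qquad V=\frac{\ell(\ell+1)f}{r^2},\qquad r_*=\int_{r_0}^r\frac{dr}{\sqrt{fh}},\qquad \ell\ge1 .
\end{equation}
As in~\cite{BC}, the WH consists of two identical copies joined at the throat. The problem then splits into two problems on $r_*\ge0$, with a Neumann or a Dirichlet condition at $r_*=0$.

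For the braneworld WH,
\begin{equation}\label{tort}
dr_*=\frac{2r_0(1+p)\,dy}{(1-y^2)^2(p+y)},\qquad V\propto(p+y)^2(1-y^2)^2 .
\end{equation}
There is one peak on each side, at the positive root of $3y^2+2py=1$. The distance between the two peaks is $L=4r_0\Lambda+O(r_0)$.

\subsection{Echo delay of the far-field truncation}

Let $L_0$ be the corresponding distance for $A_0$. As $p\to0$, the peaks of both metrics tend to $y=1/\sqrt3$. From $f/2\le A_0\le f$ and $f-A_0\le2py$ we get
\[
0\le A_0^{-1/2}-f^{-1/2}\le \frac{Cpy}{(p+y)^3}.
\]
We may therefore put $y=p\eta$ and apply dominated convergence:
\begin{equation}\label{delay}
\lim_{p\to0}(L_0-L)=4r_0\int_0^\infty\left(\frac1{\sqrt{1+\eta^2}}-\frac1{1+\eta}\right)d\eta=8M\ln2 .
\end{equation}
The echo delay is the round-trip time $2L$. Hence \emph{the far-field truncation overestimates the echo delay by $16M\ln2\simeq11.1M$ in the limit $p\to0$}. The agreement of the light ring and the primary signal found in~\cite{BC} for small $p$ does not extend to the echoes.

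\subsection{Ringdown waveform at all times}

Let $(f,h)$ be any symmetric WH with $V\to0$ at infinity and
\[
\Gamma=\int_0^\infty r_*\left|\frac{dV}{dr_*}\right|dr_*<\infty .
\]
Note that $\int V\,dr_*\le\Gamma$. Let $V_A$ be the potential of a truncation with $\delta\le1/4$, as a function of its own tortoise coordinate $s$.

The exact tortoise coordinate $\varphi(s)$ of the same sphere satisfies $1-\delta\le\varphi'\le1+\delta$ and $\varphi(0)=0$. Moreover, $V_A(s)=(A/f)V(\varphi(s))$. Therefore
\begin{equation}\label{L1}
\|V_A-V\|_{L^1}\le\delta\int_0^\infty V(\varphi(s))\,ds+\int_0^\infty ds\int_{(1-\delta)s}^{(1+\delta)s}|V'(v)|\,dv
\le\left(\frac\delta{1-\delta}+\frac{2\delta}{1-\delta^2}\right)\Gamma\le4\delta\,\Gamma .
\end{equation}

Near a narrow resonance, even a small change of $V$ changes the scattering amplitude by order one. We therefore average over frequency, in the spirit of Krein's bound on the spectral shift function~\cite{Yafaev}. Set $V_\tau=V+\tau(V_A-V)\ge0$ for $0\le\tau\le1$. For either boundary condition, normalize the real solution by $\psi_\omega\sim\sin(\omega s+\vartheta)$ at infinity. The scattering amplitude is $\mathcal S=-e^{2i\vartheta}$. Integrating the identity $(\psi\,\partial_\tau\psi'-\psi'\partial_\tau\psi)'=(V_A-V)\psi^2$ gives
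\begin{equation}\label{phase}
\omega\,\partial_\tau\vartheta=-\int_0^\infty(V_A-V)\psi_\omega^2\,ds .
\end{equation}

Since $V_\tau\ge0$, the Feynman--Kac formula bounds its heat kernel by the free Neumann kernel~\cite{Simon}. On the diagonal, at heat time $\Omega^{-2}$, the eigenfunction expansion turns this into
\begin{equation}\label{heat}
\frac2\pi\int_0^\infty e^{-\omega^2/\Omega^2}\psi_\omega(s)^2\,d\omega\le\frac\Omega{\sqrt\pi}.
\end{equation}
We also have $|\mathcal S_A-\mathcal S|^2\le4|\vartheta_A-\vartheta|$. Integrating Eq.~\eqref{phase} over $\tau$ and using Eqs.~\eqref{L1} and~\eqref{heat}, we find
\begin{equation}\label{S}
\int_0^\infty|\mathcal S_A-\mathcal S|^2\,\omega\,e^{-\omega^2/\Omega^2}d\omega\le8\sqrt\pi\,\Omega\,\Gamma\delta\qquad\text{for every }\Omega>0 .
\end{equation}

Now send in the pulse $\Psi_{\rm in}=e^{-(t+r_*)^2/\sigma^2}$ from one side. Its energy is $\mathcal E_{\rm in}=\int|\partial_t\Psi_{\rm in}|^2dt=\sqrt{\pi/2}/\sigma$. Its Fourier transform satisfies
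\[
\omega|\hat\Psi_{\rm in}|^2\le\pi\sigma\sqrt{2/e}\;e^{-\omega^2\sigma^2/4}.
\]
The reflection and transmission amplitudes are half the sum and half the difference of the Neumann and Dirichlet amplitudes. Parseval's identity and Eq.~\eqref{S} with $\Omega=2/\sigma$ then show that \emph{the exact and parametrized outgoing signals satisfy}
\begin{equation}\label{wave}
\frac1{\mathcal E_{\rm in}}\sum_{\text{both ends}}\int_{-\infty}^{\infty}\left|\partial_t\big(\Psi^{A}_{\rm out}-\Psi_{\rm out}\big)\right|^2dt\le\frac{32}{\sqrt e}\,\sigma\Gamma\delta\le20\,\sigma\Gamma\delta .
\end{equation}
Each signal is expressed in the retarded time of its own metric. When the far-field parameters are exact, the two conventions differ by a constant. The integral includes every echo, and no mode lifetime enters the bound.

For the braneworld WH, integration by parts on either side of the peak gives
\begin{equation}
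\Gamma\le LV_{\max}+\int_0^\infty V\,dr_*\le\frac{\ell(\ell+1)(L+2r_0)}{r_0^2}.
\end{equation}
For fixed $\ell$ and $\sigma/M$, the residual energy fraction is therefore $O\big((1+\Lambda)e^{-\pi\sqrt{n/2}}\big)$. A fixed accuracy for the whole echo train requires only $O\big([\ln\ln(1/p)]^2\big)$ coefficients as $p\to0$.

\subsection{Quasinormal ringing}

We turn to the trapped modes of the braneworld WH. Let $B=x$. Suppose that $|A/f-1|\le\delta$ for real $r\ge r_0$, and that $A$ is analytic and obeys the same bound for complex $|r|\ge2r_0$. The truncations of Sec.~\ref{s3} have these properties with $\delta=40e^{-\mu}$.

In Appendix~\ref{a2} we prove the following. \emph{There are constants $c,C>0$, depending only on $\ell$, such that for $p,\delta\le c$ the exact and parametrized metrics have QNMs $\omega_j$ and $\omega_j^A$, $1\le j\le cL/r_0$, with}
\begin{equation}\label{qnm}
\omega_j=\frac{j\pi}L\left[1+O\!\left(\frac{r_0}L\right)\right],\qquad|\omega^A_j-\omega_j|\le C\delta\,|\omega_j| .
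\end{equation}
\emph{Neither metric has any other mode with $|\arg\omega|\le\pi/16$ and $|\omega|r_0\le c$.}

The first relation is the familiar cavity spectrum~\cite{Bueno}. The second shows that $n$ coefficients give these complex frequencies with relative error $O(e^{-\pi\sqrt{n/2}})$, however small $p$ is.

For the far-field truncation, the same appendix gives, at fixed $j$ and as $p\to0$,
\begin{equation}\label{qnm0}
\frac{\omega_j^{A_0}}{\omega_j}=1-\frac{\ln2+o(1)}{\ln(1/p)} .
\end{equation}
The leading correction is still $5\%$ at $p=10^{-6}$.

\section{Parametrized galactic Damour--Solodukhin wormhole}\label{s5}

In this section $M$ and $a$ denote the mass and size of the halo, and $r_0=2M_2=2M_1(1+\lambda^2)$. Put $X=r+a-M$ and $\xi^2=M(2a-M+4M_1)$. The metric of~\cite{Gal,BC} is
\begin{equation}
f=\left(1-\frac{2M_1}r\right)e^\gamma,\qquad\gamma=-\frac{2M}\xi\arctan\frac\xi X,\qquad h=x\left[1-\frac{2M(r-2M_1)}{(r+a)^2}\right].
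\end{equation}
We assume $C_g=M/a\le1/10$.

The function $h$ is represented exactly at order four. Indeed, $b_0=M/M_2$ and $\tilde B=b_1(1-\alpha_1x)/(1-\alpha_2x)^2$, where
\[
\alpha_1=\frac{a^2}{a^2+4aM_2+4M_1M_2},\qquad\alpha_2=\frac a{a+r_0},\qquad b_1=\frac{b_0\alpha_2^2}{\alpha_1}.
\]
This gives $b_2=\alpha_1-2\alpha_2$, $b_4=\alpha_2^2/b_2$, $b_3=-\alpha_1-b_4$ and $b_5=0$. The values of $b_0$, $b_1$ and $b_2$ agree with~\cite{BC}.

For $f$ we use the classical continued fraction for the exponential of an arctangent~\cite{DLMF}. It converges for $X>0$, and in our variables it reads
\begin{equation}
e^\gamma=\frac{T-M}{T+M},\qquad T=X+\frac{\beta_1}{3X+\dfrac{\beta_2}{5X+\cdots}},\qquad\beta_j=M^2+j^2\xi^2 .
\end{equation}
Let $T_N$ be the convergent ending with $\beta_N$, with $T_0=X$, and define
\[
A^{(N)}=\left(1-\frac{2M_1}r\right)\frac{T_N-M}{T_N+M}.
\]
Its $\tilde A$ has degrees at most $N$ and $N+1$. By (ii), it is a truncation of order $2N+2$.

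All terms of the fraction are positive. Hence $T$ lies between consecutive convergents, and the denominator of $T_N$ is at least $(2N+1)!!\,X^N$. The standard formula for $T_{N+1}-T_N$ gives
\begin{equation}\label{TN}
|T-T_N|\le X\prod_{j=1}^{N+1}\frac{\beta_j}{(4j^2-1)X^2}\le X\left(\frac{M^2+\xi^2}{3X^2}\right)^{N+1}.
\end{equation}
Put $\hat a=a+2M_1$. Then $M^2+\xi^2=2M\hat a$, and $X\ge\hat a-M\ge0.9\,\hat a$ for $r\ge r_0$. The last bracket in Eq.~\eqref{TN} is therefore at most $C_g$, and $2MX/(X^2-M^2)\le\frac94C_g$. Since $T,T_N\ge X$,
\begin{equation}\label{galerr}
\left|\ln\frac{A^{(N)}}f\right|\le\frac{2M|T-T_N|}{X^2-M^2}\le\frac94\,C_g^{N+2},\qquad\text{and so}\qquad\left|\frac{A^{(N)}}f-1\right|\le3\,C_g^{N+2}.
\end{equation}
\emph{Every two further coefficients gain a factor $M/a$, uniformly in $r$, $\lambda$ and $a/M_1$.} With the exact $h$, Eq.~\eqref{wave} applies with $\delta=3C_g^{N+2}$. The error is $O(r^{-2N-3})$ at infinity, so the far-field parameters are exact.

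For $N=0$ we obtain $A^{(0)}=(1-2M_1/r)[1-2M/(r+a)]$, the WH analogue of the approximation in~\cite{KZ}. Its BKP parameters are
\begin{equation}
\begin{gathered}
f_0=\frac{\lambda^2}{1+\lambda^2}\left(1-\frac{2M}{a+r_0}\right),\qquad\epsilon=\frac{M+M_1}{M_2}-1,\qquad a_0=\frac{M(a+2M_1)}{2M_2^2},\\
a_2=-\frac a{a+r_0},\qquad a_1=-a_0a_2^2 .
\end{gathered}
\end{equation}
These values of $\epsilon$ and $a_0$ were rejected in~\cite{BC}, because they violate $|a_0|\le|1+\epsilon|$ and, at first order, lead to $A>1$. Both problems are harmless once $a_2$ is kept. The large terms cancel, and $0<A^{(0)}<1$ at every finite radius.

The shadow radius is $r_{\rm sh}=\min_r r/\sqrt f$, so Eq.~\eqref{galerr} implies
\begin{equation}
\left|\ln\big(r_{\rm sh}^{(N)}/r_{\rm sh}\big)\right|\le\tfrac98\,C_g^{N+2}.
\end{equation}
Throughout the range $C_g<0.005$ allowed by Sgr~A$^*$ according to~\cite{BC}, this is below $3\times10^{-5}$ for $N=0$ and below $1.5\times10^{-7}$ for $N=1$. At $C_g=10^{-4}$, already $N=0$ gives the light-ring angular frequency $1/r_{\rm sh}$ with relative error below $1.2\times10^{-8}$. The discrepancy reported in~\cite{BC} at this compactness is $3.4\times10^{-5}$.

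\section{Extension to general non-analytic wormholes}\label{s6}

Convergence does not depend on the special form of these examples. Let $z=r/r_0-1=x/(1-x)$, and let $F$ stand for $f$ or $h/x$. Suppose that $F$ is positive for $z>0$ and tends to $1$ at infinity. Suppose also that it is analytic and nonzero in a sector $|\arg z|\le\theta$, with $0<\theta\le\pi/2$, in which
\begin{equation}\label{class}
\left|\frac{zF'}F\right|\le K\,\chi(z),\qquad\chi(z)=\min\left\{1,\ \left|\frac z{z_1}\right|^\alpha,\ \left|\frac{z_2}z\right|^\alpha\right\}.
\end{equation}
Here $0<\alpha\le1$, and $z_1\le z_2$ are the smallest and largest scales of the geometry.

This class contains every positive analytic $F$ with convergent expansions in fractional powers and finite positive limits at both ends. In particular, it covers either side of an analytic asymmetric throat with $h'(r_0)>0$, where the metric is a power series in $\sqrt z$. It also allows terms such as $z\ln z$ at the throat and $z^{-1}\ln z$ at infinity.

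In Appendix~\ref{a3} we prove that \emph{for every $0<\delta\le1/2$ such a WH has a BKP truncation with relative error at most $\delta$ and order}
\begin{equation}\label{general}
n\le C(K,\alpha,\theta)\,\ln\frac1\delta\left(\ln\frac1\delta+\ln\frac{z_2}{z_1}\right).
\end{equation}
In this statement the far-field parameters are fitted along with the others.

Neither term can be improved for the class as a whole. The braneworld WH with $p=1$ satisfies Eq.~\eqref{class} with $K=1$, $\alpha=1/2$, $\theta=\pi/2$ and $z_1=z_2=1$. By Eq.~\eqref{lower}, it requires the first term.

For the second term, take $f=Y=[(z+z_1)/(z+z_2)]^{1/2}$ with $z_1<z_2$, which satisfies Eq.~\eqref{class} with the same constants. Since $Y^2$ is a M\"obius function of $x$, a truncation of order $n$ has the form $P(Y^2)/Q(Y^2)$ with degrees at most $(n+7)/2$. The polynomial $\Pi=P(Y^2)+YQ(Y^2)$ satisfies $|\Pi(-Y)/\Pi(Y)|\le\delta$ on $[\sqrt{z_1/z_2},1]$. Eq.~\eqref{NI} then gives
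\[
n+8\ge\pi^{-2}\ln(1/\delta)\ln(z_2/z_1).
\]

\section{Discussion}\label{s7}

We have shown that the limitations found in~\cite{BC} belong to low-order Taylor matching at the throat, and that the BKP metric itself is free of them. For the braneworld WH, interpolation at nodes clustered around $x=p^2$ gives the best possible convergence rate, uniformly up to the black hole limit. For the galactic DS WH, a classical continued fraction gives geometric convergence with ratio $M/a$. The relative error of the metric controls the shadow and the complete electromagnetic signal, and for the braneworld WH it also controls the low-lying QNMs. Agreement at the light ring alone is not sufficient, as Eqs.~\eqref{delay} and~\eqref{qnm0} show.

Some limitations remain. We have not optimized the constants in Eq.~\eqref{main}, and the node rule~\eqref{nodes} is wasteful at low order. The lower bounds concern the metric, so a single observable may be fitted with fewer parameters. Eq.~\eqref{qnm} bounds the error relative to $|\omega_j|$. It does not give the same relative accuracy for the much smaller damping rate, and it does not cover highly damped modes. Finally, the glued braneworld metric has a kink in its redshift function at the throat, which the truncations smooth out, so the curvature does not converge uniformly there. This does not affect the Maxwell field, whose potential contains no derivative of the metric, but it must be taken into account for gravitational perturbations. These, and rotating WHs, are the natural next cases.

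\appendix

\section{Estimate for the interpolation nodes}\label{a1}

\emph{Number of nodes.} The cells $[u_{j+1},u_j]$ have length at most $1$ and total length at most $2\mu+2$. They cover the support of $\rho$ in $u\le0$. Let $\bar\rho=1+\rho(u_j)$ on the $j$th cell, so that each cell has unit mass. Since $\rho$ has Lipschitz constant $2/\pi^2$, we have $\rho\le\bar\rho\le\rho+1+2/\pi^2$ on the cells. Thus
\[
J=\int\bar\rho\,du\le\mathcal N_p(\mu)+2.41(\mu+1).
\]
With $\nu\le\mu+4$, this gives $n=J+1+\nu\le\mathcal N_p(\mu)+4\mu+8$.

\emph{Size of $Z$.} Let $u<0$ be a point other than a node. Then
\[
-\ln|Z|=\sum_{j=0}^Jk(u-u_j)+\nu k(u).
\]
The function $k$ is convex on each half-line. On a cell that does not contain $u$, the mean of $k(u-\cdot)$ over the two endpoints is therefore at least its average over the cell.

On a cell that contains $u$, write $k(v)=-\ln|v|+k_1(v)$. The function $k_1$ is convex on $[-1,1]$, because there
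\[
\left(\frac{\sinh v}v\right)^2\le1+(\sinh^21-1)v^2\le\cosh v,\qquad\text{so that}\qquad k_1''=\frac{\cosh v}{\sinh^2v}-\frac1{v^2}\ge0 .
\]
If $u$ divides the cell in the ratio $t:1-t$, the average of the logarithmic part exceeds its endpoint mean by
\[
1-\left(t-\tfrac12\right)\ln\frac t{1-t}\le1 .
\]
Summing over the cells, we obtain
\begin{equation}
\sum_{j=0}^Jk(u-u_j)\ge\int_{-\infty}^0k(u-v)\rho(v)\,dv-1 .
\end{equation}

For $v>0$, the series in Eq.~\eqref{k} gives $k(u-v)\le e^{-v}k(u)$. Since $\rho\le\nu$, the term $\nu k(u)$ is at least the missing integral over $v>0$. Using the Lipschitz bound on $\rho$ and the two integrals in Eq.~\eqref{k},
\begin{equation}
-\ln|Z|\ge\int_{\mathbb R}k(u-v)\rho(v)\,dv-1\ge g(u)-\frac{7\zeta(3)}{\pi^2}-1\ge g(u)-2 .
\end{equation}

\emph{Sign of $Z$.} For $u<u_J$ all factors are positive. For $u_0<u\le0$ the number of negative factors is $J+1$, which is even. For $u_J\le u\le u_0$ some node lies within distance $1/2$ of $u$, so $|Z|\le\tanh(1/4)<1/4$. Hence $Z\ge-1/4$ everywhere on $(0,1]$.

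\section{Uniform estimate for the quasinormal frequencies}\label{a2}

We set $r_0=1$ and take $|\arg\omega|\le\pi/8$ and $|\omega|\le c$. Constants depend only on $\ell$, and $c$ may decrease from step to step. With $\mathcal P=\sqrt{fh}$ and $\mathcal Q=\sqrt{f/h}$, Eq.~\eqref{master} becomes
\begin{equation}
\partial_r(\mathcal P\,\partial_r\Psi)+\left[\frac{\omega^2}{\mathcal P}-\frac{\ell(\ell+1)\mathcal Q}{r^2}\right]\Psi=0 .
\end{equation}
Fix a large $R$, independent of $p$, such that $|\mathcal P-1|,|\mathcal Q-1|\le1/10$ for both metrics when $|r|\ge R$. By the Frobenius method, the exact static decaying solution is $r^{-\ell}[1+O(1/r)]$ uniformly in $p$. We take $R$ so large that the leading term dominates both this solution and its derivative.

\emph{Outer solution.} The outgoing solution, continued from $\mathrm{Im}\,\omega>0$, is the one that decays along $r=it$, $t\ge R$. On this ray the equation is associated with the bilinear form
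\begin{equation}
\mathfrak a(\Psi,\Phi)=\int_R^\infty\left[\mathcal P\,\Psi_t\Phi_t+\left(\frac{\ell(\ell+1)\mathcal Q}{t^2}+\frac{\omega^2}{\mathcal P}\right)\Psi\Phi\right]dt .
\end{equation}
This form is bounded in the norm $\|\Psi\|^2=\int[|\Psi_t|^2+(t^{-2}+|\omega|^2)|\Psi|^2]\,dt$, and $\mathrm{Re}\,\mathfrak a(\Psi,\bar\Psi)\ge\frac12\|\Psi\|^2$. The Lax--Milgram lemma gives a unique decaying solution with $\Psi(iR)=1$. It is holomorphic in $\omega$ and satisfies $\|\Psi\|\le C$.

Its boundary flux $-\mathcal P\Psi_t(R)=\mathfrak a(\Psi,\Psi)$ is bounded. By Green's identity, the fluxes of two such problems differ by $(\mathfrak a_1-\mathfrak a_2)(\Psi_1,\Psi_2)$. Replacing $f$ by $A$ therefore changes the flux by $O(\delta)$. For the exact metric, replacing $\omega$ by $0$ changes it by at most
\[
C|\omega|\,\|\omega\Psi_\omega\|_{L^2}\|\Psi_0\|_{L^2}=O(\omega),
\]
because $\Psi_0=O(t^{-\ell})$ and $\ell\ge1$. We transport the solution along the quarter circle from $iR$ to $R$, where the equation is uniformly regular. The same estimates then hold for the Cauchy data at $r=R$.

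\emph{Inner solution.} Let $s_1=r_*(R)=L/2+O(1)$, and let $d=s_1-r_*$ be the depth below this sphere. Eq.~\eqref{tort} gives
\[
d\le4R^2\ln\frac{p+y(R)}{p+y}.
\]
Hence $V\le Ce^{-c_1d}$ with $c_1>0$ independent of $p$, and the same holds for the truncation.

The solution with data $(1,i\omega')$ at the throat is $e^{i\omega's}v(s)$, where
\begin{equation}\label{volt}
v(s)=1+\int_0^s\frac{1-e^{-2i\omega'(s-s')}}{2i\omega'}\,V(s')v(s')\,ds' .
\end{equation}
In the disc $|\omega'|\le c_1/8$, the kernel multiplied by $V$ is bounded by $Cd'e^{-c_1d'/2}$, where $d'=s_1-s'$. Iteration shows that $v(s_1)$ and $v'(s_1)$ are analytic in $\omega'$ and uniformly bounded.

To compare the two metrics, use $r$ as the integration variable. Both $V\,ds'=\ell(\ell+1)\mathcal Q\,dr/r^2$ and $s-s'$ change by factors $1+O(\delta)$. The kernel thus changes by $O(\delta)$ times an integrable function of the same kind. Hence $v(s_1)$ and $v'(s_1)$ change by $O(\delta)$.

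\emph{Matching.} Define the Wronskian
\[
W(\omega,\omega')=\left[v\,\partial_{r_*}\Psi-(v'+i\omega'v)\Psi\right]_{r_*=s_1},\qquad W_\pm=W(\omega,\pm\omega).
\]
At zero frequency, $v\ge1$ and $v'\ge0$, while $\Psi$ is a constant multiple of a positive decreasing function. So $|W(0,0)|\ge|\partial_{r_*}\Psi(s_1)|$, which is bounded below uniformly in $p$. For small $|\omega|$ and $\delta$, the estimates above show that $W_\pm$ are bounded above and away from zero for both metrics. Analyticity in $\omega'$ gives $W_+-W_-=O(\omega)$. Therefore $\Theta=-i\ln(W_-/W_+)$ satisfies
\begin{equation}
\Theta,\ \Theta_A=O(\omega),\qquad\Theta_A-\Theta=O(\delta).
\end{equation}
By Cauchy's estimate, $\Theta'$ and $\Theta_A'$ are bounded in the smaller sector $|\arg\omega|\le\pi/16$.

The Neumann and Dirichlet conditions read $e^{i\omega s_1}W_+\pm e^{-i\omega s_1}W_-=0$. Together they are equivalent to
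\begin{equation}\label{quant}
2\omega s_1=j\pi+\Theta(\omega),\qquad j\in\mathbb Z .
\end{equation}
For small $p$, $s_1$ is large. Any root in the sector then has $j\ge1$ and $\omega=(j\pi/2s_1)[1+O(1/s_1)]$. For each $j\le cs_1$, the map $\omega\mapsto[j\pi+\Theta(\omega)]/2s_1$ is a contraction of the disc with centre $j\pi/2s_1$ and radius $j\pi/20s_1$. There is therefore exactly one root for each such $j$. The same applies to the truncation, for which $s_1^A=s_1[1+O(\delta)]$.

Subtracting the two versions of Eq.~\eqref{quant} gives
\[
(2s_1-C)\,|\omega_j^A-\omega_j|\le C\delta\,(s_1|\omega_j|+1).
\]
Since $s_1|\omega_j|\ge1$, Eq.~\eqref{qnm} follows. The constant bounding $|\omega|$ in the statement is chosen small enough that every root in that region has $j$ in the stated range.

\emph{The far-field truncation.} For $A_0$, the outer coefficients differ from the exact ones by $O(p)$. The bound $V\le Ce^{-c_1d}$ still holds, since $f/2\le A_0\le f$. As functions of $d$, both potentials tend pointwise to the Schwarzschild potential as $p\to0$. Dominated convergence in Eq.~\eqref{volt} gives $W_{A_0}-W=o(1)$, uniformly in $\omega$ and $\omega'$. Analyticity in $\omega'$ then gives $\Theta_{A_0}-\Theta=o(1)\,\omega$.

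The computation leading to Eq.~\eqref{delay} gives $s_1^{A_0}-s_1\to2\ln2$, while $s_1=2\Lambda+O(1)$. Subtracting the two quantization conditions yields Eq.~\eqref{qnm0}.

\section{Proof of the general bound}\label{a3}

We discretize a Cauchy integral in the variable $\ln z$, following the sinc method~\cite{Stenger}, with a kernel chosen to control the relative error. Constants depend only on $K$, $\alpha$ and $\theta$.

By Eq.~\eqref{class}, $F$ has a positive limit $F_0$ at $z=0$. For real $s$ and $|\mathrm{Im}\,\eta|\le\theta$,
\begin{equation}\label{growth}
|F(e^\eta)|\le CF(e^s)\,e^{K|\mathrm{Re}\,\eta-s|}.
\end{equation}
Let $m=\lceil K\rceil+1$ and
\begin{equation}
G=F-F_0\left(\frac{z_1}{z+z_1}\right)^m-\left(\frac z{z+z_2}\right)^m .
\end{equation}
For $|z|\le z_1$, integration of Eq.~\eqref{class} shows that the first two terms cancel up to $C|F||z/z_1|^\alpha$. For $|z|\ge z_1$, Eq.~\eqref{growth} bounds the second term by $C|F||z_1/z|$. In the same way, the first and third terms cancel up to $C|F||z_2/z|^\alpha$ for $|z|\ge z_2$, and the third is at most $C|F||z/z_2|$ for $|z|\le z_2$. Hence $|G|\le C|F|\chi$ in the sector.

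The kernel
\[
\kappa(v)=\frac{\mathrm{sech}^{2m}(v/2)}{1-e^{-v}}
\]
has residue $1$ at $v=0$ and no other pole in $|\mathrm{Im}\,v|<\pi$. It decays at least as fast as $e^{-m|\mathrm{Re}\,v|}$. Cauchy's formula gives
\begin{equation}
G(e^s)=\frac1{2\pi i}\left(\int_{\mathbb R-i\theta/2}-\int_{\mathbb R+i\theta/2}\right)G(e^\eta)\,\kappa(\eta-s)\,d\eta .
\end{equation}
Within distance $\theta/4$ of either line, the integrand is analytic and bounded by $CF(e^s)\chi(e^\eta)e^{-|\mathrm{Re}\,\eta-s|}$.

Suppose a function is analytic and decays in a strip of half-width $b$, and its $L^1$ norms along horizontal lines are at most $H$. Then the trapezoidal rule with step $\Delta$ has error at most $2H/(e^{2\pi b/\Delta}-1)$~\cite{TW}. For $\Delta\le1$, our two integrals are thus approximated with error at most $CF(e^s)e^{-\pi\theta/(2\Delta)}$. Discarding the nodes outside $\ln z_1-D\le\mathrm{Re}\,\eta\le\ln z_2+D$ adds at most $CF(e^s)e^{-\alpha D}$.

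Choose $1/\Delta$ and $D$ to be sufficiently large multiples of $\ln(1/\delta)$. The relative error is then at most $\delta/2$ for all $s$, and the number of nodes is at most
\[
C\ln(1/\delta)\,[\ln(1/\delta)+\ln(z_2/z_1)].
\]
Each node $e^\eta$ contributes a multiple of
\[
\frac{e^\eta}{e^\eta-z}\left(\frac{4e^\eta z}{(e^\eta+z)^2}\right)^m .
\]
This is a rational function of degree $2m+1$ with non-real poles, and it vanishes at $z=0$ and at infinity. The contributions come in complex conjugate pairs. Restoring the two subtracted terms, we obtain a real rational function of $z$, and hence of $x$, which has no pole on $[0,1]$ and equals $1$ at $x=1$. Fact (ii) of Sec.~\ref{s2} converts it into a BKP truncation, and Eq.~\eqref{general} follows.

\end{document}
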